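# Optimal time scaling of robust microwave cavity control for NV ensembles

Claude

*Autonomous unpublished manuscript*

## Abstract

Microwave cavities drive large ensembles of nitrogen-vacancy (NV) centers uniformly, but they respond slowly to the external control and ring after it is switched off. Numerical optimization has produced $\pi$ and $\pi/2$ pulses for such a cavity that tolerate detunings up to 5 MHz with little ringing. Here we determine, up to absolute constants, the shortest time in which any control can perform these rotations with small infidelity $\varepsilon$ on a detuning band $|\delta|\le\Delta$. This time is $K(\Delta)\ln(1/\varepsilon)$, where $K$ is an explicit function of the band and the cavity that grows as $\Delta^3$ for wide bands. The upper bound comes from an analytic construction that works for every cavity, band and target, and leaves exactly zero field in the cavity. The lower bound comes from a sum rule with an optimal constant. We also prove that detuning errors can be cancelled to order $n$ in a time linear in $n$, and that no slower growth is possible.

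## I. Introduction

Sensing and hyperpolarization with NV ensembles require one microwave waveform to rotate many spins with different resonance frequencies in the same way. A resonant antenna provides the necessary field strength and uniformity, but it also filters the waveform. A useful pulse must therefore tolerate detunings, respect the available input power, and empty the cavity before the next pulse starts.

These requirements are usually met numerically, by including the hardware response in gradient ascent pulse engineering (GRAPE) [1–3]. Iriarte-Zendoia, Munuera-Javaloy and Casanova [4] developed this approach for NV ensembles. Their Chain-GRAPE algorithm gives $\pi$ and $\pi/2$ pulses for PulsePol [5] that work up to 5 MHz of detuning, five times the range of the standard controls. Without a cavity, numerical surveys find durations roughly proportional to the bandwidth [6], and recent composite gates show infidelities that fall roughly exponentially with their length [7]. Such searches do not show that a better specification is attainable, or what it must cost.

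The analytical results are of three kinds. Ensemble controllability theorems establish that broadband rotations exist [8], and double adiabatic sweeps give explicit approximate ones [9], but neither identifies the optimal duration. Composite pulses reach order $n$ at linear cost for amplitude errors [10], and for detuning errors when the target is the identity or a $z$ rotation [11]. For transverse rotations under detuning, the arbitrary-order schemes known to us are recursive and superlinear [12]. Finally, inverse scattering gives the least energy of a selective pulse [13], with no constraint on its peak amplitude or rate of change.

We solve the control problem of Ref. [4] in the high-fidelity regime, with upper and lower bounds that match in all parameters. The fidelity is guaranteed at every detuning of an arbitrarily wide band, and the ringing vanishes exactly. To our knowledge, the linear cost of arbitrary-order detuning compensation is new even without a cavity.

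Section II defines the model. Section III constructs the pulses, Section IV states the bounds, and Section V discusses their scope. The remaining proofs are in the Supplemental Material.

## II. The system

We use the model of Ref. [4], in angular frequency units. An NV center with detuning $\delta$ evolves under

$$
H(t)=\frac{\delta}{2}\sigma_z+\frac{\Omega_x(t)}{2}\sigma_x+\frac{\Omega_y(t)}{2}\sigma_y. \tag{1}
$$

The intra-cavity field $\Omega=\Omega_x+i\Omega_y$ follows the external control $f=f_x+if_y$ according to

$$
\dot\Omega=\gamma\Omega_{\max}f-\gamma\Omega,\qquad |f|\le1, \tag{2}
$$

where $\gamma$ is the ringing factor.

We call a pulse *admissible* if it obeys Eq. (2) and $\Omega$ vanishes at both ends. Its propagator is $U(\delta)$, and we write $R_k(\theta)=e^{-i\theta\sigma_k/2}$. Admissible pulses can be concatenated. They can also be shifted in phase by $\varphi$, which turns $U$ into $R_z(\varphi)UR_z(-\varphi)$.

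For a target $U_F\in SU(2)$, write $U_F^{-1}U(\delta)=v_0-i\mathbf v\cdot\boldsymbol\sigma$. The fidelity $\Phi_\delta=|\mathrm{tr}\,U^\dagger U_F|^2/4$ satisfies

$$
1-\Phi_\delta=|\mathbf v|^2\le\|U(\delta)-U_F\|^2. \tag{3}
$$

Let $T_*(U_F,\Delta,\varepsilon)$ be the infimum of the durations of admissible pulses with $1-\Phi_\delta\le\varepsilon$ for all $|\delta|\le\Delta$. It is governed by the rate $\Lambda=\min\{\Omega_{\max},\sqrt{\gamma\Omega_{\max}}\}$ and the time

$$
K(\Delta)=
\begin{cases}
\dfrac{1}{\Lambda\ln(e\Lambda/\Delta)}, & \Delta<\Lambda,\\[3mm]
\dfrac{\Delta(\gamma^2+\Delta^2)}{\gamma^2\Omega_{\max}^2}, & \Delta\ge\Lambda.
\end{cases} \tag{4}
$$

Note that $1\le\Lambda K(\Lambda)\le2$, and that $\Delta K(\Delta)\ge1$ for $\Delta\ge\Lambda$. Throughout, $c$ and $C$ denote positive absolute constants whose values may change from line to line.

## III. The algorithm

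In this section $\Delta\ge\Lambda$, $K=K(\Delta)$, and $N$ is a large integer that sets the accuracy. The symbol $\simeq$ means equality up to $O(N^Ce^{-N})$, uniformly on the stated band. The implied constant may depend on $\gamma$, $\Omega_{\max}$ and $\Delta$.

The first building block is a chirp. With $s=2t/T\in[-1,1]$, set

$$
\Omega(t)=\Omega_0(1-s^2)^{1+iDT/4},\qquad D=6\Delta,\qquad \Omega_0=\frac{\gamma\Omega_{\max}}{\gamma+7\Delta}. \tag{5}
$$

It is generated by the external control

$$
f(t)=\frac{\gamma(1-s^2)-4s/T-iDs}{\gamma+7\Delta}\,(1-s^2)^{iDT/4}. \tag{6}
$$

This pulse is related to hyperbolic-secant and resonator-adapted sweeps [14]. Its frequency diverges at both ends while its amplitude vanishes. The control therefore stays bounded, and there is no tail to truncate.

**Lemma 1.** *For a suitable $T\le CKN$, the chirp is admissible and its propagator $V$ satisfies*

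$$
V\simeq R_z(2\nu)R_y(\pi)\quad\text{for }|\delta|\le3\Delta,\qquad \nu(\delta)=\arg V_{21}(\delta). \tag{7}
$$

The chirp inverts every spin, but about an axis that depends on $\delta$. The second building block lets us remove such dependence.

Let $B\in\{\Delta,3\Delta\}$, fix constants $c_1\le1/2$ and $C_1$, and put $h=c_1/K\le\Delta/2$. Consider a real phase $\mu(\delta)$, which may depend on $N$. We call it *regular on scale $B$* if it extends analytically to the rectangle $|\mathrm{Re}\,z|\le2B+h$, $|\mathrm{Im}\,z|\le h$, with $|\mathrm{Im}\,\mu|\le C_1N$ there. We call it *curved* if $|\mu''(0)|\ge N/\Delta^2$.

**Lemma 2.** *For every regular curved phase $\mu$ and all large $N$, there is an admissible pulse with propagator*

$$
M_B[\mu]\simeq R_z(\beta_B+\mu)\,R_y(\pi/2)\,R_z(\beta_B-\mu)\quad\text{for }|\delta|\le B. \tag{8}
$$

*Its duration is $12e^{C_1+1}KN/c_1$. The real function $\beta_B(\delta)$ does not depend on $\mu$.*

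On scale $3\Delta$ we use only the phase $\mu_0=N\delta^2/\Delta^2$, with $c_1=1/2$ and $C_1=7$. This fixes $\beta_{3\Delta}$.

**Lemma 3.** *For large $N$, the phases $\nu$ and $\beta_{3\Delta}$ are regular on scale $\Delta$, with absolute constants $c_1$ and $C_1$.*

We cannot choose $\beta_B$, but we can cancel it because it does not depend on $\mu$. The identity $R_z(\alpha)R_y(\pi)R_z(\alpha)=R_y(\pi)$ gives, for $|\delta|\le\Delta$,

$$
G[\omega]:=M_\Delta[\nu+\omega]\,V\,M_\Delta[\nu-\omega]\simeq-R_z(2\beta_\Delta+2\omega). \tag{9}
$$

Let $\bar V\simeq V^{-1}$ be the propagator of the chirp with its sign reversed. As in double-sweep refocusing [9], the pair $V,\bar V$ reverses any $z$ rotation placed between them. Hence

$$
Z[\zeta]:=V\,G[\omega_0]\,\bar V\,G[\omega_0+\zeta/2]\simeq R_z(\zeta). \tag{10}
$$

This is a $z$ rotation with a prescribed dependence on the detuning. With $\zeta_\pm=-\beta_{3\Delta}\mp\mu_0$, we obtain

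$$
Z[\zeta_+]\,M_{3\Delta}[\mu_0]\,Z[\zeta_-]\simeq R_y(\pi/2)\quad\text{for }|\delta|\le\Delta. \tag{11}
$$

It remains to check that Lemma 2 applies to the six phases used on scale $\Delta$. They are $\nu\pm\omega_0$, $\nu\pm(\omega_0+\zeta_+/2)$ and $\nu\pm(\omega_0+\zeta_-/2)$. Take $\omega_0=k\mu_0$ with $k\in\{0,\dots,6\}$. By Lemma 3, all six are regular with one common pair of absolute constants. Increasing $k$ by one changes each second derivative by $\pm2N/\Delta^2$, so each phase fails to be curved for at most one $k$. One of the seven values therefore works for all six.

> **Algorithm 1.** Broadband $\pi/2$ pulse without ringing.
>
> **Input:** $\gamma$, $\Omega_{\max}$, $\Delta\ge\Lambda$, and a large integer $N$.
>
> **Output:** the external control $f$.
>
> 1. Build the chirp (5) and compute $\nu$.
> 2. Build $M_{3\Delta}[\mu_0]$ from the linear equation (S9) and compute $\beta_{3\Delta}$.
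> 3. Choose $k$ so that the six phases are curved, and build their pulses from Eq. (S9).
> 4. Concatenate the 17 pulses in Eq. (11).
> 5. Return $f=(\dot\Omega+\gamma\Omega)/(\gamma\Omega_{\max})$.

Every $U_F\in SU(2)$ is a product of six phase-shifted $\pi/2$ pulses. Euler angles express it as two such pulses followed by a $z$ rotation, and a $z$ rotation is a product of two $\pi$ pulses. Thus, for all large $N$, every target has an admissible pulse with

$$
T\le CKN,\qquad \max_{|\delta|\le\Delta}\|U(\delta)-U_F\|\le e^{-N/2}. \tag{12}
$$

## IV. Results

Our main result gives the time cost of robust control for every cavity and band.

**Theorem 1.** *There are absolute constants $c,C>0$ such that, for all $\gamma,\Omega_{\max},\Delta>0$ and all $\varepsilon\le\varepsilon_0(\gamma,\Omega_{\max},\Delta)$, the targets $U_F=R_x(\pi)$ and $R_x(\pi/2)$ satisfy*

$$
c\,K(\Delta)\ln\frac1\varepsilon\;\le\;T_*(U_F,\Delta,\varepsilon)\;\le\;C\,K(\Delta)\ln\frac1\varepsilon. \tag{13}
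$$

*The upper bound holds for every $U_F\in SU(2)$.*

For $\Delta\ge\Lambda$, the upper bound is Eq. (12) with $N=\lceil\ln(1/\varepsilon)\rceil$. The other cases are proved in Secs. S2 and S5.

The duration is linear in the bandwidth for $\Omega_{\max}\le\Delta\le\gamma$, in line with the numerical trend of Ref. [6]. It becomes cubic once $\Delta$ exceeds both $\gamma$ and $\Lambda$. The reason is the following inequality.

**Theorem 2.** *Let $P(\delta)=|U_{21}(\delta)|^2$ be the transition probability of any admissible pulse. Then*

$$
\frac2\pi\int_{-\infty}^{\infty}(\gamma^2+\delta^2)\ln\frac1{1-P(\delta)}\,d\delta\;\le\;\gamma^2\Omega_{\max}^2\int_0^T|f|^2dt. \tag{14}
$$

*The constant $2/\pi$ is optimal. Consequently, for every positive integer $m$ and every $\varepsilon>0$,*

$$
T_*\big(R_x(\pi/m),\Delta,\varepsilon\big)\ge\frac{4\Delta(\gamma^2+\Delta^2/3)}{\pi m\,\gamma^2\Omega_{\max}^2}\,\ln\frac1{m^2\varepsilon}. \tag{15}
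$$

The $\gamma^2$ term in Eq. (14) corresponds to the known energy bound [13]. The $\delta^2$ term is the additional cost imposed by the cavity.

As an example, take the cavity of Ref. [4], whose parameters we read as $\gamma=20\ \mu\mathrm s^{-1}$ and $\Omega_{\max}=2\pi\times24$ MHz. Then $\Lambda\approx2\pi\times8.7$ MHz. For a $\pi$ pulse with $\varepsilon=10^{-4}$, Eq. (15) gives:

| $\Delta/2\pi$ | Duration required of any control |
|---|---|
| 5 MHz | at least 29 ns |
| 25 MHz | at least 1.7 µs |
| 50 MHz | at least 13 µs |

For narrow bands, the optimal scaling is reached by cancelling Taylor coefficients of the error.

**Theorem 3.** *For every $U_F\in SU(2)$ and every $n\ge1$, there is an admissible pulse with*

$$
T\le\frac{Cn}{\Lambda},\qquad 1-\Phi_\delta\le\left(\frac{C|\delta|}{\Lambda}\right)^{2n}\quad\text{for all real }\delta. \tag{16}
$$

*Conversely, any admissible pulse for $R_x(\pi/m)$ with $1-\Phi_\delta=O(\delta^{2n})$ has $T\ge(n-2)/(me^2\Lambda)$.*

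## V. Discussion

A slow cavity does not limit the detuning range or the fidelity that can be reached, and its ringing can be removed exactly. It does set the required time, which Eq. (13) determines up to a constant factor. Equation (15) is not asymptotic, so it can be used to exclude a duration before a numerical search is started.

Theorem 1 also holds for piecewise constant controls such as those of Ref. [4], provided the sampling step $t_s$ is small enough. Replace $f$ on each step by its average with weight $e^{\gamma t}$. This preserves $|f|\le1$ and the values of $\Omega$ on the grid, including the final zero. Since $|\dot\Omega|\le2\gamma\Omega_{\max}$, the propagator changes by at most $2\gamma\Omega_{\max}Tt_s$.

The constants in our upper bounds are large, and we have not made $\varepsilon_0$ explicit. We therefore do not claim shorter pulses than Chain-GRAPE at the operating point of Ref. [4], and we have not simulated polarization transfer. The construction also assumes that $\gamma$ and $\Omega_{\max}$ are known. The optimal constant in Eq. (13) and the cost of simultaneous robustness to amplitude errors remain open.

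---

# Supplemental Material

## S1. The propagator

Set $q=-i\Omega/2$. In the interaction picture of $\delta\sigma_z/2$, the spinor that starts as $(1,0)$ obeys

$$
\dot a=-\bar q\,e^{i\delta t}b,\qquad \dot b=q\,e^{-i\delta t}a. \tag{S1}
$$

We denote its final components by $a(\delta)$ and $b(\delta)$. For a pulse on $[-\tau,\tau]$, we have $U_{11}=ae^{-i\delta\tau}$ and $U_{21}=b$.

The propagator of a pulse of duration $T$ is entire in the detuning, with $\|U(z)\|\le e^{T|\mathrm{Im}\,z|/2}$. We use three classical facts [15] about an entire function satisfying $|u(z)|\le Me^{\tau|\mathrm{Im}\,z|}$.

- **(F1)** On the real line, $|u^{(k)}|\le\tau^k\sup_{\mathbb R}|u|$. This is Bernstein's inequality.
- **(F2)** $\sup_{\mathbb R}|u|\le\sqrt{\tau/\pi}\,\|u\|_{L^2(\mathbb R)}$.
- **(F3)** If $|u|\le\eta\le M$ on $[-d,d]$, then $|u(z)|\le\sqrt{M\eta}\,e^{\tau|\mathrm{Im}\,z|}$ for $|z|\le d$. This is the two-constants theorem, since the interval has harmonic measure at least $1/2$ at such points.

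## S2. Lower bounds

### The sum rule

First let $q$ be smooth and compactly supported. Then $a$ is entire and tends to 1 at infinity in the closed upper half-plane. It has finitely many zeros $z_j=x_j+iy_j$ with $y_j>0$, which we list with multiplicity. Put $\ell=-\ln|a|^2=-\ln(1-P)$. The Zakharov–Shabat trace identities [16] read

$$
\int|q|^2dt=\frac1{2\pi}\int\ell\,d\delta+2\sum_jy_j, \tag{S2}
$$

$$
\int\big(|\dot q|^2-|q|^4\big)dt=\frac1{2\pi}\int\delta^2\ell\,d\delta+\frac23\sum_j\mathrm{Im}\,z_j^3. \tag{S3}
$$

They are the $z^{-1}$ and $z^{-3}$ coefficients of

$$
\ln a(z)=\frac{i}{2\pi}\int\frac{\ell(\delta)}{\delta-z}\,d\delta+\sum_j\ln\frac{z-z_j}{z-\bar z_j}.
$$

The left side is expanded using $\ln a=-\int\bar qw\,dt$, where $\dot w=q+izw+\bar qw^2$. Real zeros of $a$ only add integrable singularities to $\ell$.

The sum in Eq. (S3) can be negative, so we must bound it. Define

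$$
Q=\begin{pmatrix}0&-\bar q\\ q&0\end{pmatrix},\qquad \mathcal L=i\sigma_z(\partial_t-Q),\qquad \mathcal L^2=-\partial_t^2-|q|^2+\dot Q.
$$

The Schrödinger equation at detuning $z$ is $\mathcal L\psi=(z/2)\psi$. At a zero $z_j$ of order $k$, the solution that decays as $t\to-\infty$ also decays as $t\to+\infty$, and so do its first $k-1$ derivatives in $z$. These functions form a Jordan chain of $\mathcal L$. The symmetry $\psi\mapsto\sigma_y\bar\psi$ gives another chain at $\bar z_j$.

We now use the method of Frank, Laptev, Lieb and Seiringer [17]. On the span of all the chains, choose an orthonormal basis $\psi_i$ in which $\mathcal L$ is triangular. The diagonal entries of $\mathcal L^2$ are then $z_j^2/4$ and $\bar z_j^2/4$. Since $\dot Q$ is anti-Hermitian, their real parts equal $\langle\psi_i,\mathcal H\psi_i\rangle$, where $\mathcal H=(-\partial_t^2-|q|^2)\otimes1_2$.

The sharp Lieb–Thirring inequality [18] states that $\mathrm{tr}(-\partial_t^2-W)_-^{3/2}\le\frac3{16}\int W^2$ for scalar $W\ge0$. Together with Jensen's inequality, it gives

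$$
\frac14\sum_j(y_j^2-x_j^2)_+^{3/2}=\sum_i\langle\psi_i,\mathcal H\psi_i\rangle_-^{3/2}\le\mathrm{tr}\,\mathcal H_-^{3/2}\le\frac38\int|q|^4dt.
$$

Bernoulli's inequality gives $-\mathrm{Im}\,z_j^3=y_j^3-3x_j^2y_j\le(y_j^2-x_j^2)_+^{3/2}$. Hence $-\frac23\sum_j\mathrm{Im}\,z_j^3\le\int|q|^4dt$, which exactly offsets the quartic term in Eq. (S3). With Eq. (S2), we obtain

$$
\frac1{2\pi}\int(\gamma^2+\delta^2)\,\ell\,d\delta\le\int\big(\gamma^2|q|^2+|\dot q|^2\big)dt. \tag{S4}
$$

A general admissible field is Lipschitz and compactly supported. Its mollifications converge in $H^1$ and $L^1$, so $a(\delta)$ converges pointwise. Fatou's lemma then extends Eq. (S4) to that field.

Because $\Omega$ vanishes at both ends, Eq. (2) gives

$$
\gamma^2\Omega_{\max}^2\int|f|^2dt=\int\big(\gamma^2|\Omega|^2+|\dot\Omega|^2\big)dt.
$$

Since $|\Omega|=2|q|$, Eq. (14) follows. If a fixed pulse is scaled to zero amplitude, then to leading order $b$ is the Fourier transform of $q$. By Plancherel's theorem, the ratio of the two sides of Eq. (14) tends to 1. The constant is therefore optimal.

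To prove Eq. (15), repeat a pulse for $R_x(\pi/m)$ a total of $m$ times. The quantity $|\mathbf v|$ in Eq. (3) is invariant under conjugation and subadditive under products. The repeated pulse therefore has

$$
|U_{11}|\le m\sqrt\varepsilon\quad\text{on }[-\Delta,\Delta]. \tag{S5}
$$

Its duration is $mT$. Restricting the integral in Eq. (14) to this band and using $|f|\le1$ completes the proof of Theorem 2. It also gives the lower bound of Theorem 1 for $\Delta\ge\Lambda$. ∎

### Narrow bands

Let $\Delta<\Lambda$, and suppose an admissible pulse of duration $T>0$ has $|U_{11}|\le\eta$ on $[-\Delta,\Delta]$. Put $k=\lceil e^2\Lambda T\rceil+1$, and interpolate $U_{11}$ at $k+1$ equally spaced points spanning this band.

On $[-\Lambda,\Lambda]$, Lagrange's formula bounds the interpolant by

$$
\eta\,\frac{(2k\Lambda/\Delta)^k}{k!}\le\eta\,(2e\Lambda/\Delta)^k.
$$

By (F1), the interpolation error there is at most $(\Lambda T)^{k+1}/(k+1)!\le e^{-k-1}$.

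If $\eta\le(2e^2\Lambda/\Delta)^{-k}$, then $|U_{11}|\le e^{1-k}$ on $[-\Lambda,\Lambda]$. Equation (14) and $\Lambda K(\Lambda)\ge1$ would then give

$$
T\ge\frac{8(k-1)}{3\pi\Lambda}\ge\frac{8e^2}{3\pi}T,
$$

which is impossible. Therefore

$$
e^2\Lambda T+2\ge\frac{\ln(1/\eta)}{\ln(2e^2\Lambda/\Delta)}. \tag{S6}
$$

Applying this to the repeated pulse of Eq. (S5) proves the lower bound of Theorem 1 for $\Delta<\Lambda$. Taking $\eta=O(\Delta^n)$ and $\Delta\to0$ proves the lower bound of Theorem 3. ∎

## S3. The chirp

We prove Lemma 1 by iterated adiabatic corrections on shrinking strips, a technique going back to Neishtadt [19].

Take $T=12960\,ND/\Omega_0^2$. Since $\Delta\ge\Lambda$, we have $\Omega_0\le\Delta$. Also $D/\Omega_0^2\le300K$. Thus $4/\Delta\le T\le CKN$, and Eq. (6) gives $|f|\le1$.

Pass to the frame that rotates with the phase of $\Omega$, and set $s=\tanh u$ and $S=1-s^2$. The Hamiltonian in the variable $u\in\mathbb R$ is

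$$
\frac\lambda2\big(E_z\sigma_z+E_x\sigma_x\big),\qquad \lambda=\frac T2,\qquad E_z=\delta S+Ds,\qquad E_x=\Omega_0S^2.
$$

Write $E_\pm=E_z\pm iE_x=Ee^{\pm i\vartheta}$. The angle $\vartheta$ runs from $\pi$ to 0. In the frame rotated by $R_y(\vartheta)$, the ratio $w$ of the second spinor component to the first obeys

$$
w'=i\lambda Ew+g(1+w^2),\qquad g=-\frac{\vartheta'}2=\frac i4\left(\frac{E_+'}{E_+}-\frac{E_-'}{E_-}\right). \tag{S7}
$$

Let $|\delta|\le D/2$. For real $u$, we have $E_x\ge\Omega_0/3$ when $|s|\le0.65$, and $|E_z|\ge D/3$ otherwise. Hence $|E_\pm|\ge\Omega_0/3$ on the real axis.

For $|\mathrm{Im}\,u|\le\pi/4$ and $x=\mathrm{Re}\,u$, we have $|s|\le1$ and $|S|\le2\,\mathrm{sech}^2x$. Therefore

$$
|E_\pm'|=\big|S(D-2\delta s\mp4i\Omega_0sS)\big|\le20D\,\mathrm{sech}^2x.
$$

Put $y=\Omega_0/(120D)$. On the strip $|\mathrm{Im}\,u|\le y$ it follows that $|E_\pm|\ge\Omega_0/6$. Thus $E$ and $g$ are analytic there, with

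$$
|E|\ge\frac{\Omega_0}6,\qquad |g|\le\frac{\mathrm{sech}^2x}{2y}.
$$

Our choice of $T$ makes $\lambda\Omega_0y/6=9N$.

Starting from $w_0=0$, define

$$
r_k=w_k'-i\lambda Ew_k-g(1+w_k^2),\qquad d_k=\frac{r_k}{i\lambda E},\qquad w_{k+1}=w_k+d_k.
$$

Then $r_0=-g$ and $r_{k+1}=d_k'-g(w_k+w_{k+1})d_k$. We claim that, for $k\le N$,

$$
|r_k|\le e^{-k}\,\frac{\mathrm{sech}^2x}{2y}\qquad\text{on }|\mathrm{Im}\,u|\le y(1-k/N). \tag{S8}
$$

This holds for $k=0$. If it holds up to $k$, then $|d_j|\le e^{-j}\mathrm{sech}^2x/(18N)$ for $j\le k$, so $|w_k|,|w_{k+1}|\le1$. Apply Cauchy's estimate to $d_k$ on discs of radius $y/N$, across which $\mathrm{sech}^2x$ changes by less than a factor of 2. The resulting bound on $r_{k+1}$ is the right side of Eq. (S8) times $(2N+1)/(9N)<1/e$. This proves the claim.

The curve $w_N$ vanishes at $u=\pm\infty$ and solves Eq. (S7) up to the residual $r_N$. The exact evolution preserves the Fubini–Study metric $|dw|/(1+|w|^2)$. The exact state that starts at $w=0$ therefore ends within distance $\int|r_N|\,du$ of $w=0$. This gives

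$$
|V_{11}|\le120\,\frac{D}{\Omega_0}\,e^{-N}\qquad\text{for }|\delta|\le3\Delta,
$$

which implies Eq. (7). ∎

## S4. Shaped pulses

### Inverse scattering

Let $\Pi_\pm$ be the orthogonal projections of $L^2(d\delta)$ onto superpositions of $e^{\pm i\delta x}$ with $x>0$. We use the soliton-free inverse scattering theorem [13, 16] in the following form.

For every Schwartz function $b$ with $\sup|b|<1$, there is a unique Schwartz function $q$ whose coefficients in Eq. (S1) are $b$ and $a=\exp[\Pi_+\ln(1-|b|^2)]$. With $r=(b/a)e^{i\delta t}$, it is given by the Marchenko equation

$$
q(t)=\frac1{2\pi}\int r\,(1-\xi)\,d\delta,\qquad (1+A)\xi=\Pi_+(\bar r\,\Pi_-r),\qquad A=\Pi_+\bar r\,\Pi_-r\,\Pi_+. \tag{S9}
$$

In $A$, the functions $r$ and $\bar r$ act by multiplication. Thus $A\ge0$ and $\|(1+A)^{-1}\|\le1$.

Suppose that $\hat b(t)=\frac1{2\pi}\int be^{i\delta t}d\delta$ is supported in $[-\tau,\tau]$. Then so is $q$, a fact that underlies Shinnar–Le Roux design and $b$-modulation [20]. Indeed, $1/a$ is bounded and analytic in the upper half-plane. For $t>\tau$ this gives $\Pi_-r=0$ and $\int r\,d\delta=0$, so $q(t)=0$. The same argument applies to $\overline{q(-t)}$, whose coefficients are $a$ and $\bar b$.

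### Proof of Lemma 2

*Step 1: choice of $b$.* Let $\chi$ be the indicator of $[-3B/2,3B/2]$, convolved with $N+1$ centered boxes of unit area and width $B/(N+1)$. This is the usual Ehrenpreis cutoff. It equals 1 on $[-B,B]$, vanishes outside $J=[-2B,2B]$, and has total variation 2. For $k\le N$,

$$
|\chi^{(k)}|\le(4N/B)^k\le(2N/h)^k.
$$

On $J$, Cauchy's estimate gives $|(e^{i\mu})^{(k)}|\le e^{C_1N}(N/h)^k$ for $k\le N$. Define

$$
b_\circ=\frac{\chi e^{i\mu}}{\sqrt2},\qquad \tau=\frac{6e^{C_1+1}N}{h}.
$$

Leibniz's rule gives $|b_\circ^{(N)}|\le(\tau/2e)^N$, and hence $|\hat b_\circ(t)|\le Be^{-N}(\tau/2|t|)^N$. Replacing $e^{i\mu}$ by $\delta^je^{i\mu}$ gives the same bound, times $(3B)^j$, for the $j$th derivative of $\hat b_\circ$.

Fix a smooth window $W$ that equals 1 on $[-1/2,1/2]$ and vanishes outside $[-1,1]$. Define $b$ by $\hat b(t)=\hat b_\circ(t)W(t/\tau)$. It is a Schwartz function, and the bounds for $j\le4$ give

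$$
|b-b_\circ|=O(e^{-N})\,(1+|\delta|)^{-4}. \tag{S10}
$$

In particular, $|b|\le3/4$ for large $N$. Equation (S9) now gives a smooth field supported in $[-\tau,\tau]$. Its duration $2\tau$ is the one stated in the lemma.

*Step 2: the propagator.* The modulus $|b_\circ|$ does not depend on $\mu$. By Eq. (S10), changing $\mu$ changes $\ln(1-|b|^2)$ by $O(e^{-N})$ in $L^2$. The same holds for $\ln a$, and for $a$ because $\mathrm{Re}\ln a\le0$. By (F2), $U_{11}$ changes by $O(\sqrt N e^{-N})$ uniformly on the real line.

Define $\beta_B=-\arg U_{11}$ using the field built from $\mu=0$, which serves only as a reference. For any regular $\mu$, we then have on $[-B,B]$

$$
U_{11}\simeq\frac{e^{-i\beta_B}}{\sqrt2},\qquad U_{21}\simeq\frac{e^{i\mu}}{\sqrt2}.
$$

This is Eq. (8).

*Step 3: admissibility.* The function $(1+\delta^2)b/a$ is bounded in $L^1\cap L^\infty$, uniformly in $N$. Differentiating Eq. (S9) twice in $t$ and using $\|(1+A)^{-1}\|\le1$ shows that $\|\ddot q\|_\infty$ is bounded uniformly in $N$.

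We will show that $\|q\|_\infty\to0$. Landau's inequality $\|\dot q\|_\infty^2\le4\|q\|_\infty\|\ddot q\|_\infty$ then gives $\|f\|_\infty\to0$, so the pulse is admissible for large $N$. Physically, the curved phase spreads the pulse over a time proportional to $N$.

Take any sequence $N\to\infty$ and any times $t_N\in[-\tau,\tau]$. It suffices to find a subsequence along which $q(t_N)\to0$. By Eq. (S10),

$$
r=F_Ne^{i\phi_N}+o(1)\ \text{ in }L^1\cap L^\infty,\qquad F_N=\frac{\chi}{\sqrt2\,a},\qquad \phi_N=\mu+\delta t_N.
$$

By Helly's selection theorem, $\chi$ converges in $L^2$ along a subsequence. Then $\ln a$ converges in $L^2$ as well. Along a further subsequence, $F_N\to F$ boundedly and almost everywhere.

The functions $\mathrm{Im}\,\phi_N/N$ are uniformly bounded on the rectangle of analyticity, so $\phi_N'/N$ is locally bounded in its interior. By Montel's theorem, we may assume that $\phi_N'/N$ converges near $J$ to an analytic function $\psi$. Since $\mu$ is curved, $|\psi'(0)|\ge\Delta^{-2}$. Thus $\psi$ has finitely many zeros in $J$. Let $J_\pm$ be the part of the interior of $J$ where $\pm\psi>0$.

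For $w\in C_c^\infty(J_\pm)$, one integration by parts gives

$$
\int w\,e^{i\phi_N}e^{\pm i\delta x}\,d\delta=O\!\left(\frac1{N+x}\right)\qquad\text{uniformly for }x\ge0.
$$

By Plancherel's theorem and density, every $w\in L^2(J)$ therefore satisfies

$$
\big\|\Pi_-(we^{i\phi_N})-1_{J_-}we^{i\phi_N}\big\|_2\to0,\qquad \int we^{i\phi_N}d\delta\to0. \tag{S11}
$$

It follows that $\bar r\,\Pi_-(rw)\to|F|^21_{J_-}w$ in $L^2$, both for $w\in L^2(\mathbb R)$ and for $w=1$. Hence $A$ converges strongly to a nonnegative operator, and the source term in Eq. (S9) converges in $L^2$. The uniformly bounded inverses $(1+A)^{-1}$ also converge strongly, so $\xi\to\xi_\infty$ in $L^2$. Finally, Eq. (S11) gives

$$
2\pi q(t_N)=\int F(1-\xi_\infty)e^{i\phi_N}d\delta+o(1)\to0.\qquad∎
$$

### Proof of Lemma 3

Let $u$ be either $V_{21}$ or the entry $U_{11}$ that defines $\beta_{3\Delta}$. In both cases $|u(z)|\le e^{\tau|\mathrm{Im}\,z|}$ with $\tau\le CKN$. For large $N$, $|u|^2$ is within $e^{-N/2}$ of a constant $u_0^2\in\{1,1/2\}$ on $[-3\Delta,3\Delta]$.

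Put $u^\#(z)=\overline{u(\bar z)}$, and choose an absolute constant $c_1\le1/2$ such that $2\tau h\le N/8$. The rectangle of scale $\Delta$ lies in the disc $|z|\le3\Delta$. On this rectangle, (F3) gives

$$
|uu^\#-u_0^2|\le\sqrt2\,e^{-N/4}e^{2\tau h}\le\frac14
$$

for large $N$. Thus $|uu^\#|\ge1/4$, and $\arg u=\frac1{2i}\ln(u/u^\#)$ extends analytically to the rectangle. Moreover,

$$
|e^{\pm i\arg u}|\le\frac{\max(|u|,|u^\#|)}{|uu^\#|^{1/2}}\le2e^{\tau h}\le e^N.
$$

Hence $|\mathrm{Im}\arg u|\le N$, as required. ∎

## S5. Robustness to arbitrary order

We prove the upper bound of Theorem 3, in units where $\Lambda=1$.

*Accurate rotations.* Any field that vanishes at its ends and has $|\Omega|,|\dot\Omega|\le1/2$ is admissible, because $\Omega_{\max}\ge1$ and $\gamma\Omega_{\max}\ge1$. All admissible fields of the reference cavity $\gamma=\Omega_{\max}=1/2$ obey these bounds.

Apply Eq. (12) to that cavity with $\Delta=1$ and with $2N$ in place of $N$. For $N$ above an absolute threshold, every fixed rotation then has an admissible pulse of duration at most $CN$ and error at most $e^{-N}$ on $[-1,1]$.

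*Weak corrections.* Let $p$ be a complex polynomial of degree less than $n$, and let $\|p\|$ be the largest modulus of its coefficients. Let $\kappa$ be the $(n+2)$-fold convolution of the indicator of $[0,1]$. It is supported in $[0,t_n]$ with $t_n=n+2$, and

$$
\tilde\kappa(\delta)=\int\kappa(t)e^{-i\delta t}dt=\left(\frac{1-e^{-i\delta}}{i\delta}\right)^{n+2}.
$$

Write $2p/\tilde\kappa=\sum_{k<n}\alpha_k(i\delta)^k+O(\delta^n)$, and set $\Omega_p=\sum_{k<n}\alpha_k\kappa^{(k)}$. This field vanishes at both ends and satisfies

$$
\frac12\int\Omega_p\,e^{-i\delta t}dt=p(\delta)+O(\delta^n). \tag{S12}
$$

We have $|1/\tilde\kappa|\le C^n$ on the unit disc, and $|\kappa^{(k)}|\le2^k$ for $k\le n$. Hence $|\Omega_p|$, $|\dot\Omega_p|$ and $\int|\Omega_p|\,dt$ are at most $C^n\|p\|$.

Let $U_p$ be the propagator of $\Omega_p$. Following it by a spin echo gives its interaction-picture propagator,

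$$
Y_p=R_y(-\pi)\,R_z(\delta t_n)\,R_y(\pi)\,U_p=R_z(-\delta t_n)\,U_p.
$$

For a triple $\mathbf p=(p_x,p_y,p_z)$ of real polynomials of degree less than $n$, define

$$
U^{\rm id}=U_F\,R_y(-\pi/2)\,Y_{p_z}\,R_y(\pi/2)\,Y_{p_x+ip_y}.
$$

By Eq. (S12), the part of $U_F^{-1}U^{\rm id}$ that is linear in $\mathbf p$ equals $-i\,\mathbf p\cdot\boldsymbol\sigma+O(\delta^n)$. When $C^n\|\mathbf p\|\le1$, the higher Dyson terms sum to at most $C^n\|\mathbf p\|^2$ on the whole real line. Their sum has exponential type at most $2t_n$. By (F1), its Taylor coefficients are also at most $C^n\|\mathbf p\|^2$.

*The physical sequence.* Replace the seven fixed rotations in $U^{\rm id}$ by the accurate pulses above, with $N\ge n$. The resulting propagator $U$ has duration $T\le C_2N$ for an absolute constant $C_2\ge1$.

The difference $U-U^{\rm id}$ is at most $7e^{-N}$ on $[-1,1]$ and at most $2e^{T|\mathrm{Im}\,z|/2}$ everywhere. By (F3), it is at most $4e^{-N/4}$ on the disc of radius $1/(2C_2)$. Its first $n$ Taylor coefficients are therefore at most $C^ne^{-N/4}$.

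Let $\mathbf j(\mathbf p)$ be the Taylor polynomial of degree $n-1$ of the error vector $\mathbf v$ in Eq. (3). It depends continuously on $\mathbf p$, and we have shown that

$$
\|\mathbf p-\mathbf j(\mathbf p)\|\le C^n\big(\|\mathbf p\|^2+e^{-N/4}\big).
$$

Take $N=C_3n$ with a large absolute integer $C_3$. On the ball $\|\mathbf p\|\le e^{-N/8}$ the corrections are admissible, and the map $\mathbf p\mapsto\mathbf p-\mathbf j(\mathbf p)$ sends this ball into itself. Brouwer's theorem gives a fixed point, at which $\mathbf v=O(\delta^n)$. Taylor's theorem and (F1), applied to the component of $\mathbf v$ along any fixed direction, then give

$$
|\mathbf v(\delta)|\le\frac{(T|\delta|/2)^n}{n!}\le(C|\delta|)^n.
$$

This proves Eq. (16). ∎

It remains to prove the upper bound of Theorem 1 for $\Delta<\Lambda$. Let $C_4\ge e$ be a constant for which Eq. (16) holds.

If $\Delta\le\Lambda/C_4^2$, the infidelity on the band is at most $(\Delta/\Lambda)^n$. Choosing $n=\lceil\ln(1/\varepsilon)/\ln(\Lambda/\Delta)\rceil$ gives $T\le CK(\Delta)\ln(1/\varepsilon)$ for small $\varepsilon$.

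If $\Lambda/C_4^2<\Delta<\Lambda$, use Eq. (12) on the band $[-\Lambda,\Lambda]$, and note that $K(\Lambda)\le2/\Lambda\le CK(\Delta)$. This completes the proof of Theorem 1. ∎
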